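\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}

\begin{document}
\title{A short proof of higher regularity and asymptotic behavior\\
for the 2D magnetic Prandtl model in the Prandtl--Hartmann regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of both main theorems of Gao, Li and Yao on the steady
Prandtl--Hartmann boundary layer. Higher regularity up to the wall and the inflow
line follows from the maximum principle, with one explicit barrier for all orders of
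differentiation. Convergence to the Hartmann layer in $H^2$ at the rate $e^{-x}$
follows from one energy identity for the acceleration $uu_x+vu_y$ and a linear
ordinary differential equation. The argument needs one compatibility condition fewer,
gives exponential weights, and replaces smallness of the data by a one-sided condition.
The only outside input is the classical theory of uniformly parabolic equations on
a rectangle.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the steady Prandtl--Hartmann system of \cite{GP}, with constant outer
pressure, on $[0,L]\times\mathbb R_+$:
\begin{equation}\label{MHD}
uu_x+vu_y-u_{yy}=b_y,\qquad u_y+b_{yy}=0,\qquad u_x+v_y=0 .
\end{equation}
The velocity $(u,v)$ and the tangential magnetic field $b$ vanish on the wall $y=0$.
As $y\to\infty$, $u$ tends to $1$ and $b$ stays bounded. The second equation then gives
$b=\int_0^y(1-u)\,dy'$, and the problem becomes
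\begin{equation}\label{PH}
\left\{\begin{aligned}
&uu_x+vu_y=u_{yy}-u+1,\qquad u_x+v_y=0,\\
&u|_{x=0}=u_0,\qquad u|_{y=0}=v|_{y=0}=0,\qquad
\lim_{y\to\infty}u=1\ \text{ uniformly in }x .
\end{aligned}\right.
\end{equation}
A solution is called \emph{classical} if $u$ is bounded, $u>0$ for $y>0$, and
$u,v,u_x,u_y,u_{yy},v_y$ are continuous on the closed strip. The data will always
belong to Oleinik's class: for some $\mu\in(0,1)$,
\begin{equation}\label{data}
\begin{gathered}
u_0\in C_b^{2+\mu}[0,\infty),\qquad u_0(0)=0<u_0'(0),\qquad u_0>0\ \text{ for }y>0,
\qquad u_0(\infty)=1,\\
p_0:=u_0''-u_0+1=O(y^2)\quad\text{as }y\to0 .
\end{gathered}
\end{equation}
In the von Mises variables $t=x$, $\psi=\int_0^yu\,dy'$, one has $\p_y=u\p_\psi$ and
$\p_t=\p_x+(v/u)\p_y$. The function $w=u^2$ therefore solves
\begin{equation}\label{VM}
w_t=uw_{\psi\psi}+2(1-u),\qquad u=\sqrt w,\qquad w|_{\psi=0}=0,\qquad
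w|_{t=0}=w_0:=u_0^2 .
\end{equation}

Our aim is to give simple proofs of Theorems 1.1 and 1.2 of Gao, Li and Yao \cite{GLY}.
The first concerns regularity. Its compatibility conditions are recalled in
Appendix~\ref{appB}; in \cite{GLY} they are imposed up to order $2k-1$.

\begin{theo}[Higher regularity]\label{T1}
Let $k\ge1$. Let $u_0\in C^\infty[0,\infty)$ be positive for $y>0$, with
\[
u_0(0)=0,\qquad u_0'(0)>0,\qquad u_0''(0)=-1,\qquad u_0'''(0)=u_0'(0).
\]
Suppose that $u_0-1$ and each of its derivatives decay exponentially, and that the
compatibility conditions hold up to order $2k-2$. Then there are $L,\lambda,C_0>0$,
depending only on $k$ and $u_0$, such that \eqref{PH} has a unique classical solution on
$[0,L]$. With $v_\infty(x)=\lim_{y\to\infty}v(x,y)$, it satisfies
\begin{equation}\label{reg}
|\p_x^\alpha\p_y^\beta(u-1)|+|\p_x^\gamma(v-v_\infty)|+|\p_x^\alpha\p_y^{\beta+1}b|
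\le C_0e^{-\lambda y},\qquad |\p_x^\gamma v|\le C_0
\end{equation}
on $[0,L]\times(0,\infty)$, for all $2\alpha+\beta\le2k$ and $\gamma\le k-1$.
\end{theo}

\begin{rema}
Estimate \eqref{reg} contains the bounds of \cite{GLY} on $u$ and $b$, with any weight
$\langle y\rangle^l$. That paper also lists the boundary condition $b(x,\infty)=1$ and
states a bound for $\langle y\rangle^{l-1}\p_x^\gamma v$. Since
\[
\frac d{dx}\,b(x,\infty)=-\int_0^\infty u_x\,dy=v_\infty(x),
\]
a solution with $b(x,\infty)\equiv1$ has $v_\infty\equiv0$, and \eqref{reg} then gives
that bound for every $l$. However, this condition on $b$ overdetermines the problem, and
the solution constructed in \cite{GLY} is that of \eqref{PH}. For \eqref{PH} the
subtraction of $v_\infty$ is necessary when $l>1$; see Remark~\ref{example}.
\end{rema}

The second theorem concerns the Hartmann layer $(\bar u,\bar v)=(1-e^{-y},0)$. We write
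$H(\psi)$ for $\bar u$ as a function of its own stream function, so that
$H(y-1+e^{-y})=1-e^{-y}$.

\begin{theo}[Asymptotic behavior]\label{T2}
Let $u_0$ satisfy \eqref{data} and
\begin{equation}\label{onesided}
\sup p_0<1,\qquad p_0\in L^2_y .
\end{equation}
Then \eqref{PH} has a unique classical solution for all $x\ge0$, and
\begin{equation}\label{decay}
\|u(x,\cdot)-\bar u\|_{H^2_y}+\|u_y(x,\cdot)-\bar u_y\|_{L^\infty_y}\le Ce^{-x},
\end{equation}
with $C$ independent of $x$. Condition \eqref{onesided} holds in particular under the
hypotheses of \cite[Theorem 1.2]{GLY}, namely if $\gamma_0^{-1}\le u_0/H\le\gamma_0$ for
some $\gamma_0>1$ and
\begin{equation}\label{small}
\Big\|\frac{\phi_0}{u_0^{3/2}}\Big\|_{L^2_\psi}+\|\p_\psi\phi_0\|_{L^2_\psi}
+\Big\|\frac{\Lambda\phi_0}{u_0^{3/2}}\Big\|_{L^2_\psi}
+\|\p_\psi\Lambda\phi_0\|_{L^2_\psi}\le\sigma_0:=\gamma_0^{-3/4}.
\end{equation}
Here $u_0$ is regarded as a function of $\psi$, $\phi_0=w_0-H^2$, and
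$\Lambda\phi_0=-u_0\p_\psi^2\phi_0+\dfrac{2\phi_0}{H(u_0+H)}$.
\end{theo}

\begin{rema}
The inequality $\sup p_0<1$ means $\sup(u_0''-u_0)<0$. It holds for every concave
profile satisfying \eqref{data}, however far that profile is from $\bar u$.
\end{rema}

We next describe the related work and the ideas taken from it.

\textbf{(I) Regularity for the steady Prandtl equation.}
Oleinik constructed classical solutions by solving the von Mises equation on truncated
rectangles and applying the maximum principle. We follow her scheme of approximation and
her proof of uniqueness; see \cite{OS}, which also treats magnetohydrodynamic layers.
Guo and Iyer \cite{GI} obtained higher regularity from energy estimates for the quotient
$v/u$. The work closest to our proof of Theorem~\ref{T1} is that of Wang and Zhang
\cite{WZ1}. They prove $|\p_t^jw|\le C\psi$ by the maximum principle, away from the
inflow line, and recover normal derivatives from the equation. Both ideas are used here.

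\textbf{(II) Downstream behavior for the steady Prandtl equation.}
Serrin \cite{S} proved convergence to the Blasius profile by comparison. Wang and Zhang
\cite{WZ2} obtained rates for large data. Our Lemmas~\ref{approx} and \ref{pmax} are
analogues of their comparison with multiples of the reference profile and of their
propagation of concavity. The energy weight $1/u$ comes from Iyer \cite{I}. The norm
$\|w_t/\sqrt u\|_{L^2_\psi}$ is one of several estimated in \cite{GLY}; for related
estimates see \cite{JLY,LW}.

\textbf{(III) The Prandtl--Hartmann regime.}
The model was derived by G\'erard-Varet and Prestipino \cite{GP}. Stability of the
Hartmann layer for the unsteady equations was proved in \cite{XY} for analytic data and
in \cite{CRWZ} for Sobolev data. The steady results are due to \cite{GLY}.

No theorem or lemma from the works in (I)--(III) is used below. The textbook facts that
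we need are stated in Appendix~\ref{appA}.

\textbf{Notations.} Constants $C$ may depend on $u_0$ and $k$, but never on the
approximation parameter $\eps$ or on the point. We write $A\lesssim B$ for $A\le CB$, and
$A\sim B$ if also $B\lesssim A$. The derivative $\p_t$ is taken at fixed $\psi$, and
$\p_x$ at fixed $y$. The parabolic boundary of a rectangle in the $(t,\psi)$ plane
consists of the side $t=0$ and the two lateral sides.

\section{Difficulties and outline of the proof}

Equation \eqref{VM} degenerates at the wall. However, differentiating it in $t$
produces the operator
\[
\cL=\p_t-u\p_\psi^2+\frac1w ,
\]
whose singular potential, contributed by the magnetic term, has the good sign. Let
$\rho=\psi e^{-a\psi}$. If the lower $t$-derivatives of $w$ are $O(\rho)$, the source
term in the equation for $\p_t^jw$ is $O(\rho/w)$. This is exactly the size of the
potential applied to $\rho$, so $Ke^{Mt}\rho$ is a barrier at every order.

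To use this barrier we need $\p_t^jw$ to be continuous up to the boundary. We therefore
solve on $\eps\le\psi\le1/\eps$, with the formal Taylor polynomial of the solution as
lateral data. The corner conditions then hold automatically. One comparison per order
thus replaces the weighted quotient estimates of \cite{GLY}. It also replaces the three
steps per order (difference quotients, a second barrier and rescaled Schauder estimates)
used for the Prandtl equation in \cite{WZ1}.

For the downstream behavior, the difficulty in \cite{GLY} is that $u$ and $\bar u$ are
compared at equal $\psi$, while \eqref{decay} compares them at equal $y$. We work instead
with the acceleration
\begin{equation}\label{pdef}
p:=\tfrac12w_t=uu_x+vu_y=u_{yy}-u+1 .
\end{equation}
It satisfies the two equations
\[
\cL p=\frac{p^2}w,\qquad (\p_y^2-1)\big(u(x,y)-\bar u(y)\big)=p .
\]
The first has a maximum principle and an exact energy identity, which give
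$\|p\|_{L^2_y}\lesssim e^{-x}$. The second has constant coefficients and turns this bound
into \eqref{decay}. This replaces the six coupled energy estimates, the Hardy
inequalities and the smallness bootstrap of \cite{GLY}.

\section{Local existence, regularity and uniqueness}

\subsection{Uniform estimate for the approximate problem}\label{s31}

Condition \eqref{data} gives $u_0\sim\min\{y,1\}$ and, at $x=0$,
$\psi\sim\min\{y^2,y\}$. The same is true of $\bar u$, and $H^2$ is a stationary solution
of \eqref{VM}. Hence, for $\psi>0$,
\begin{equation}\label{H}
w_0\sim H^2\sim\min\{\psi,1\},\qquad |p_0|\lesssim w_0,\qquad 0<H<1,\qquad
(H^2)''=2-\frac2H .
\end{equation}
Let $W_j(\psi)$ be the value of $\p_t^jw|_{t=0}$ computed formally from \eqref{VM} for
$\psi>0$. Thus $W_0=w_0$ and $W_1=2p_0$. Under the hypotheses of Theorem~\ref{T1},
Lemma~\ref{compat} provides $a>0$ such that
\begin{equation}\label{Wj}
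|w_0-1|\lesssim e^{-a\psi},\qquad |W_j|\lesssim\rho:=\psi e^{-a\psi}\quad(1\le j\le k).
\end{equation}
The following construction needs only $|W_j|\lesssim w_0$. With $k=1$ it therefore
applies to all data satisfying \eqref{data}, and we shall use it that way in
Section~\ref{s4}.

Choose a smooth function $\eta$ with $\eta(t)=t$ near $0$, $0\le\eta'\le1$, and $\eta'=0$
for $t\ge\tau$. Set
\[
W(t,\psi)=\sum_{j=0}^kW_j(\psi)\frac{\eta(t)^j}{j!}.
\]
Fix $\tau$ so small that $w_0/2\le W\le2w_0$, and then $\kappa>1$ so large that
$\kappa^{-2}H^2<W<\kappa^2H^2$. For $0<\eps<1$, the approximate problem is
\begin{equation}\label{app}
\left\{\begin{aligned}
&w_t=uw_{\psi\psi}+2(1-u),\quad u=\sqrt w,
 &&\text{in }Q_\eps=[0,\infty)\times[\eps,1/\eps],\\
&w=W&&\text{on the parabolic boundary }\Gamma_\eps .
\end{aligned}\right.
\end{equation}
Its solution is denoted by $w^\eps$, or by $w$ while $\eps$ is fixed.

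\begin{prop}[Uniform estimate]\label{uniform}
Under the hypotheses of Theorem~\ref{T1} there are $L,C>0$, independent of $\eps$, such
that
\begin{equation}\label{wj}
|\p_t^jw^\eps|\le C\rho\quad\text{on }[0,L]\times[\eps,1/\eps],\qquad 1\le j\le k .
\end{equation}
\end{prop}

We first solve \eqref{app}, and then set up the barrier.

\begin{lemm}\label{approx}
Problem \eqref{app} has a solution, smooth off $\Gamma_\eps$, with
\begin{equation}\label{trap}
\kappa^{-1}H\le u\le\kappa H .
\end{equation}
For $j\le k$, the function $\p_t^jw$ is continuous on $Q_\eps$ and equals $\p_t^jW$ on
$\Gamma_\eps$.
\end{lemm}

\begin{proof}
Modify the function $\sqrt w$ outside $[\kappa^{-2}H(\eps)^2,\kappa^2]$ so that it is
smooth and positive on $\mathbb R$ and constant near $\pm\infty$. Since
$\p_t^jW|_{t=0}=W_j$, the corner conditions hold up to order $k$. By (P2) and (P3) of
Appendix~\ref{appA}, the modified problem has a solution with the stated regularity.

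It remains to prove \eqref{trap}, which makes the modification irrelevant. The
inequalities are strict on $\Gamma_\eps$. Suppose that $w$ first touches one of the two
functions $r^2H^2$, $r=\kappa^{\pm1}$, at some point. If $r<1$, then $w_t\le0$ and
$w_{\psi\psi}\ge r^2(H^2)''$ there. By \eqref{H},
\[
0\ge\frac{w_t}{2u}\ge r^2\Big(1-\frac1H\Big)+\frac1{rH}-1
=r^2-1+\frac{r^{-1}-r^2}H\ge r^{-1}-1>0 ,
\]
a contradiction. If $r>1$, every inequality is reversed.
\end{proof}

\begin{lemm}\label{barrier}
Let $f$ be continuous on $[0,T]\times[\eps,1/\eps]$ and smooth off $\Gamma_\eps$. Suppose
that
\[
|\cL f|\le A|f|+K\rho/w\ \text{ off }\Gamma_\eps,\qquad |f|\le K\rho\ \text{ on }\Gamma_\eps,
\]
for constants $A,K\ge0$. Then $|f|\le Ke^{(A+a^2\kappa)t}\rho$.
\end{lemm}

\begin{proof}
Let $B=Ke^{(A+a^2\kappa)t}\rho$. Since $\rho''\le a^2\rho$ and $u\le\kappa$, we have
$\cL B\ge AB+K\rho/w$. Write $\cL f=cf+r$ with $|c|\le A$ and $|r|\le K\rho/w$. Then
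$(\cL-c)(B\pm f)\ge0$, and the maximum principle (P1) gives $B\pm f\ge0$.
\end{proof}

To differentiate the equation, put
\[
g_j=\frac{\p_t^jw}w,\qquad n_j=u\,\p_t^j\Big(\frac1u\Big)\qquad(j\ge1).
\]
Then $n_1=-g_1/2$, $n_{j+1}=\p_tn_j+n_1n_j$ and $\p_tg_j=g_{j+1}-g_1g_j$. By induction,
\begin{equation}\label{nj}
n_j=-\tfrac12g_j+\text{a polynomial in $g_1,\dots,g_{j-1}$ without constant term}.
\end{equation}
Leibniz's rule, applied to $w_{\psi\psi}=2+(w_t-2)/u$, gives
\begin{equation}\label{leib}
u\,\p_t^jw_{\psi\psi}=wg_{j+1}+w\sum_{i=1}^j\binom jin_ig_{j+1-i}-2n_j\qquad(j\ge1).
\end{equation}
Equivalently,
\begin{equation}\label{Lwj}
\cL\,\p_t^jw=(g_j+2n_j)-w\sum_{i=1}^j\binom jin_ig_{j+1-i}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{uniform}]
By \eqref{H}, \eqref{Wj} and Lemma~\ref{approx}, there are $K,N>0$ independent of $\eps$
such that $\rho\le Nw$ on $Q_\eps$ and $|\p_t^jw|\le K\rho$ on $\Gamma_\eps$ for
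$1\le j\le k$.

For $j=1$, equation \eqref{Lwj} reads $\cL w_t=\frac12g_1w_t$. As long as
$|w_t|\le2K\rho$, we have $|g_1|\le2KN$, and Lemma~\ref{barrier} gives
$|w_t|\le Ke^{(KN+a^2\kappa)t}\rho$. Fix $L$ with $e^{(KN+a^2\kappa)L}<2$. By continuity,
$|w_t|\le2K\rho$ for all $t\le L$.

Now let $2\le j\le k$ and assume \eqref{wj} for all lower orders. Then
$|g_i|\lesssim\rho/w\lesssim1$ for $i<j$. By \eqref{nj}, $g_j$ enters the right side of
\eqref{Lwj} only through the summands $i=1$ and $i=j$, and
\[
\cL\,\p_t^jw=\frac{j+1}2\,g_1\,\p_t^jw+R_j .
\]
Here $R_j$ is a polynomial in $w,g_1,\dots,g_{j-1}$, each of whose monomials contains
some $g_i$. Thus $|R_j|\lesssim\rho/w$, and Lemma~\ref{barrier} gives \eqref{wj} at order
$j$.
\end{proof}

\subsection{Local existence and estimates in the physical variables}

The next lemma serves for both theorems.

\begin{lemm}\label{limit}
Assume \eqref{data}. Let $I$ be $[0,L]$ or $[0,\infty)$, and suppose that
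$|w_t^\eps|\lesssim\min\{\psi,1\}$ for $t\in I$. Along a sequence $\eps\to0$, the
functions $w^\eps$ converge to a solution $w$ of \eqref{VM} satisfying \eqref{trap}. The
convergence is locally smooth in $\{t>0,\ \psi>0\}$, and also up to $t=0$ if $u_0$ is
smooth. The limit defines a classical solution of \eqref{PH} for $x\in I$, except possibly
for the condition at $y=\infty$.
\end{lemm}

\begin{proof}
On compact subsets of $I\times(0,\infty)$, the functions $w^\eps$, $1/w^\eps$ and
$w^\eps_t$ are uniformly bounded. By the equation so is $w^\eps_{\psi\psi}$, and hence
the coefficients $u^\eps$ are uniformly Lipschitz. The Schauder estimate (P2) gives local
$C^{2+\mu}$ bounds up to $t=0$. By iteration it gives bounds on all derivatives in the
stated regions. The Arzel\`a--Ascoli theorem yields $w$. Both $w$ and $p=w_t/2$ extend
continuously by zero to $\psi=0$, and $|p|\lesssim w$.

Define
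\[
Y(t,\psi)=\int_0^\psi\frac{d\psi'}{u}\sim\sqrt\psi+\psi .
\]
By dominated convergence, $Y_t=-\int_0^\psi pu^{-3}\,d\psi'$. The map
$(t,\psi)\mapsto(x,y)=(t,Y)$ is a homeomorphism of the closed strip and a $C^1$
diffeomorphism for $\psi>0$. Set
\[
v=uY_t=-u\int_0^y\frac p{u^2}\,dy' .
\]
The chain rule and \eqref{VM} give
\[
u_x=\frac pu-\frac vu\,u_y=-v_y,\qquad u_{yy}=\tfrac12uw_{\psi\psi}=p+u-1 .
\]
These are the equations in \eqref{PH}. The second formula shows that $u_{yy}$, and hence
$u_y$, is continuous up to the wall. The first shows the same for $u_x$ and $v_y$,
because $p/u$ and $v/u$ are $O(y)$.
\end{proof}

\begin{proof}[Proof of existence and of \eqref{reg} in Theorem~\ref{T1}]
Proposition~\ref{uniform} and Lemma~\ref{limit} give a solution $w$ that is smooth on
$[0,L]\times(0,\infty)$ and satisfies \eqref{wj} and \eqref{trap}. It suffices to prove
\eqref{reg}, which includes the condition at infinity. For $1\le j\le k$ put
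\[
s_j=\p_t^{j-1}w_\psi,\qquad z_j=\frac{\p_t^jY}u,\qquad P_j=u\,\p_t^{j-1}w_{\psi\psi}.
\]
Here $P_1=u^2g_1+2(u-1)$. For $j\ge2$, formula \eqref{leib} expresses $P_j$ as a
polynomial in $u,g_1,\dots,g_j$, each of whose monomials contains some $g_i$.

\emph{Step 1: bounds on these quantities.}
Let $E=e^{-a\psi/2}$. From \eqref{Wj} and \eqref{wj} we get $|u-1|+|g_j|\lesssim E$, and
therefore $|n_j|+|P_j|\lesssim E$. Moreover,
\[
\p_\psi s_j=\frac{P_j}u,\qquad \p_t^jY=\int_0^\psi\frac{n_j}u\,d\psi',\qquad
u\sim\min\{\sqrt\psi,1\},
\]
where the second identity holds by dominated convergence. In particular $s_j$ has a limit
as $\psi\to\infty$. This limit is zero, because $\p_t^{j-1}w$ is bounded. Integrating, we
obtain
\begin{equation}\label{gen}
|u-1|+|g_j|+|s_j|\lesssim E,\qquad |z_j|\lesssim1\qquad(1\le j\le k).
\end{equation}
Since $y\lesssim1+\psi$, we have $E\lesssim e^{-\lambda y}$ for some $\lambda>0$. Also,
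$Y(\cdot,1)$ is $C^k$ and $Y(t,\psi)-Y(t,1)$ is smooth for $\psi>0$. Hence all derivatives
$\p_x^\alpha\p_y^\beta u$ with $\alpha\le k$ exist and are continuous for $y>0$.

\emph{Step 2: tangential derivatives.}
With $Z=w\p_\psi=u\p_y$, we have $\p_x=\p_t-z_1Z$. The definitions give
\[
\begin{aligned}
\p_tu&=\tfrac12g_1u,&\quad \p_tg_j&=g_{j+1}-g_1g_j,&\quad \p_ts_j&=s_{j+1},&\quad
\p_tz_j&=z_{j+1}-\tfrac12g_1z_j,\\
Zu&=\tfrac12s_1u,& Zg_j&=s_{j+1}-s_1g_j,& Zs_j&=uP_j,& Zz_j&=n_j-\tfrac12s_1z_j .
\end{aligned}
\]
Let $\cI_j$ be the set of polynomials in $u-1$ and $g_i,s_i,z_i$ $(i\le j)$ in which
every monomial has a factor $u-1$, $g_i$ or $s_i$. The formulas above show that
$\p_x\cI_j\subset\cI_{j+1}$ for $j<k$. By \eqref{gen}, every element of $\cI_k$ is
$O(e^{-\lambda y})$. Since $u-1\in\cI_0$ and $u_y=s_1/2\in\cI_1$, this proves the bound
on $u$ in \eqref{reg} for $\beta=0$ and $\beta=1$. The bounds on $v$ follow from
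\[
\p_x^\gamma v=-\int_0^y\p_x^{\gamma+1}u\,dy',\qquad
\p_x^\gamma(v-v_\infty)=\int_y^\infty\p_x^{\gamma+1}u\,dy' .
\]

\emph{Step 3: normal derivatives.}
Let $\beta\ge2$ and $2\alpha+\beta\le2k$. Apply $\p_x^\alpha\p_y^{\beta-2}$ to
\[
u_{yy}=uu_x+vu_y+(u-1),
\]
and replace $v_y$ by $-u_x$. Each resulting term has a factor
$\p_x^{\alpha'}\p_y^{\beta'}(u-1)$ with $\beta'<\beta$ and $2\alpha'+\beta'\le2k$. Its
other factor, if there is one, is of the same kind, or is $u$, or is $\p_x^\gamma v$ with
$\gamma\le k-1$. Induction on $\beta$ completes the bound on $u$. The bound on $b$
follows from $b_y=1-u$.
\end{proof}

\subsection{Uniqueness}\label{s33}

Let $w$ be a solution given by Lemma~\ref{limit}. Let $\tilde w=\tilde u^2$ be the von
Mises transform of any classical solution with the same data. Subtracting the two
equations and using $w_{\psi\psi}-2=2(p-1)/u$, we find that $\phi=\tilde w-w$ solves
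\[
\phi_t-\tilde u\,\phi_{\psi\psi}+\frac{2(1-p)}{u(u+\tilde u)}\,\phi=0,\qquad
\phi|_{t=0}=\phi|_{\psi=0}=0 .
\]
The coefficient of $\phi$ is at least $-2|p|/w\ge-M$ for a constant $M$. Thus
$\delta e^{Mt}\psi$ is a supersolution for every $\delta>0$. Since $\phi$ is bounded,
(P1) on $0\le\psi\le N$, with $N$ large, gives $|\phi|\le\delta e^{Mt}\psi$. Letting
$\delta\to0$ gives $\tilde w=w$. As $w$ determines $Y$, $u$ and $v$, this proves
uniqueness in both theorems and completes the proof of Theorem~\ref{T1}. \qed

\section{Asymptotic behavior}\label{s4}

In this section $u_0$ satisfies \eqref{data} and \eqref{onesided}, and $w^\eps$ solves
\eqref{app} with $k=1$. In terms of $p=w_t/2$, the case $j=1$ of \eqref{Lwj} is
\begin{equation}\label{peq}
p_t-up_{\psi\psi}+\frac{1-p}w\,p=0 .
\end{equation}

\subsection{A priori estimate and global existence}

\begin{lemm}\label{pmax}
There are $K,\nu>0$, independent of $\eps$, such that on $Q_\eps$
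\begin{equation}\label{psup}
|p|\le Ke^{-\nu t}\min\{\psi,1\}.
\end{equation}
\end{lemm}

\begin{proof}
On $\Gamma_\eps$ we have $p=\eta'(t)p_0$. Fix $\theta$ with $0\le\sup p_0<\theta<1$, so
that $p<\theta$ on $\Gamma_\eps$. At a first point where $p=\theta$, we would have
$p_t\ge0$, $p_{\psi\psi}\le0$ and $(1-p)p>0$, contrary to \eqref{peq}. Hence $p<\theta$
everywhere, and
\[
\frac{1-p}w\ge\nu:=\frac{1-\theta}{\kappa^2}.
\]
Regard \eqref{peq} as a linear equation with this coefficient. Both $Ke^{-\nu t}$ and
$Ke^{-\nu t}\psi$ are supersolutions. For large $K$ they dominate $|p|$ on $\Gamma_\eps$,
since $|p_0|\lesssim\min\{\psi,1\}$ and $\eta'$ has compact support. Now apply (P1).
\end{proof}

Lemma~\ref{limit} with $I=[0,\infty)$ now gives a global solution. It satisfies
\eqref{psup}, and it satisfies \eqref{peq} for $t,\psi>0$. We work with this solution
from here on. The condition at infinity is checked in Section~\ref{s43}.

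\subsection{Exponential decay of the acceleration}

Fix $x$. By \eqref{pdef} and $\bar u''-\bar u+1=0$, the bounded function
$f=u(x,\cdot)-\bar u$ solves $f''-f=p$ with $f(0)=0$. Therefore
\begin{equation}\label{green}
f(y)=-\frac12\int_0^\infty\big(e^{-|y-y'|}-e^{-y-y'}\big)\,p(x,y')\,dy' .
\end{equation}
The kernel and its $y$-derivative are bounded by $e^{-|y-y'|}$. Young's inequality and
$f''=f+p$ give
\begin{equation}\label{ode}
\|u-\bar u\|_{L^\infty_y}\lesssim\|p\|_{L^\infty_y},\qquad
\|u-\bar u\|_{H^2_y}+\|u_y-\bar u_y\|_{L^\infty_y}\lesssim\|p\|_{L^2_y}.
\end{equation}

\begin{prop}\label{energy}
For all $x\ge0$, we have $\|p(x,\cdot)\|_{L^2_y}\le Ce^{-x}\|p_0\|_{L^2_y}$.
\end{prop}

\begin{proof}
Note that $\|p\|_{L^2_y}^2=\int_0^\infty p^2u^{-1}\,d\psi$. From \eqref{peq} and
$u_t=p/u$ we obtain the identity
\begin{equation}\label{identity}
\p_t\Big(\frac{p^2}u\Big)+2p_\psi^2+\frac{2-p}{u^2}\cdot\frac{p^2}u=(p^2)_{\psi\psi}.
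\end{equation}
By \eqref{psup} and the first estimate in \eqref{ode}, $u\le1+Ce^{-\nu t}$. Since $p<1$
and $|p|\le Ke^{-\nu t}$, it follows that
\[
\frac{2-p}{u^2}\ge2-Ce^{-\nu t}.
\]
For small $\delta>0$, take a smooth cutoff $0\le\chi(\psi)\le1$ that equals $1$ on
$[2\delta,1/\delta]$ and is supported in $[\delta,2/\delta]$. We may require
$|\chi''|\lesssim\delta^{-2}$ on $[\delta,2\delta]$ and $|\chi''|\lesssim\delta^2$ on
$[1/\delta,2/\delta]$. Then \eqref{psup} gives $\int|\chi''|p^2\,d\psi\lesssim\delta$.

The function $E_\delta(t)=\int\chi p^2u^{-1}\,d\psi$ is continuous for $t\ge0$.
Multiplying \eqref{identity} by $\chi$ and integrating by parts twice, we get, for $t>0$,
\[
E_\delta'+(2-Ce^{-\nu t})E_\delta\le C\delta .
\]
As $e^{-\nu t}$ is integrable, Gronwall's inequality yields
$E_\delta(t)\lesssim e^{-2t}\|p_0\|_{L^2_y}^2+\delta$. Let $\delta\to0$ and apply Fatou's
lemma.
\end{proof}

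\subsection{Proof of Theorem \ref{T2}}\label{s43}

Proposition~\ref{energy} and \eqref{ode} give \eqref{decay}. In particular $u\to1$ as
$y\to\infty$, for each $x$. Since $|w_t|\lesssim e^{-\nu t}$, the family
$\{w(t,\cdot)\}_{t\ge0}$ is relatively compact in the supremum norm. Together with
$y\lesssim1+\psi$, this makes the limit uniform in $x$. Uniqueness was proved in
Section~\ref{s33}.

It remains to deduce \eqref{onesided} from $u_0\le\gamma_0H$ and \eqref{small}. From
$u_0w_0''=2(p_0+u_0-1)$ and \eqref{H},
\[
\Lambda\phi_0=-2(p_0+u_0-1)+u_0\Big(2-\frac2H\Big)+\frac{2(u_0-H)}H=-2p_0 .
\]
Thus $\|u_0^{-3/2}p_0\|_{L^2_\psi}$ and $\|\p_\psi p_0\|_{L^2_\psi}$ are at most
$\sigma_0/2$. Since $u_0\le\gamma_0$ and $p_0(0)=0$,
\[
\|p_0\|_{L^2_y}\le\tfrac12\gamma_0\sigma_0,\qquad
\sup p_0^2\le2\|p_0\|_{L^2_\psi}\|\p_\psi p_0\|_{L^2_\psi}
\le\tfrac12\gamma_0^{3/2}\sigma_0^2=\tfrac12 .
\]
This proves \eqref{onesided} and completes the proof. \qed

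\appendix

\section{Classical parabolic facts}\label{appA}

Let $R=[0,T]\times[\psi_1,\psi_2]$, with parabolic boundary $\Gamma$. We write
$C^{m+\mu}(R)$ for the parabolic H\"older space, in which a $t$-derivative counts as two
$\psi$-derivatives.

\begin{itemize}
\item[(P1)] \emph{Weak maximum principle} (see \cite[Ch.~I, \S2]{LSU}).
Let $f\in C(R)$, with $f_t,f_\psi,f_{\psi\psi}$ continuous on $R\setminus\Gamma$. Suppose
that $f_t-Af_{\psi\psi}+cf\ge0$ there, where $A\ge0$ and $c$ is bounded below. If
$f\ge0$ on $\Gamma$, then $f\ge0$ on $R$.

\item[(P2)] \emph{Local Schauder regularity and estimates}
\cite[Ch.~IV, \S\S5 and 10]{LSU}.
Let $f$ be a classical solution of $f_t-Af_{\psi\psi}=F$ in $R$, where
$A,F\in C^{m+\mu}(R)$ and $\inf A>0$. Then $f\in C^{m+2+\mu}(R')$ for every closed
rectangle $R'\subset R\setminus\Gamma$. Its norm is bounded in terms of $m$, $\mu$, $R$,
$R'$, $\inf A$, $\sup|f|$ and the norms of $A$ and $F$. If
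$f(0,\cdot)\in C^{m+2+\mu}$, then $R'$ need only avoid the lateral sides, and the bound
depends also on the norm of $f(0,\cdot)$.

\item[(P3)] \emph{Nondegenerate Dirichlet problem}
\cite[Ch.~V, \S6, and Ch.~IV, \S5]{LSU}.
Let $A,F\in C^\infty(\mathbb R)$ be constant near $\pm\infty$, with $A>0$, and let
$k\ge1$. For the equation $w_t=A(w)w_{\psi\psi}+F(w)$, prescribe initial data in
$C^{2k+\mu}$ and smooth lateral data. Suppose that, at both corners, the $t$-derivatives
of the lateral data of orders $0,\dots,k$ agree with those computed from the equation and
the initial data. Then, for every $T$, there is a unique solution in $C^{2k+\mu}(R)$.
\end{itemize}

\section{Compatibility of the initial data}\label{appB}

Let $u_m$ and $v_m$ be the formal values of $\p_x^mu$ and $\p_x^mv$ at $x=0$. Applying
$\p_x^m$ to $vu_y-uv_y=u_{yy}-u+1$ gives the recursion
\begin{equation}\label{rec}
\begin{gathered}
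v_m=-u_0\int_0^y\frac{F_m}{u_0^2}\,dy',\qquad u_{m+1}=-v_m',\qquad F_0=p_0,\\
F_m=u_m''-u_m+\sum_{i=1}^m\binom mi\big(u_iv_{m-i}'-u_i'v_{m-i}\big)\quad(m\ge1).
\end{gathered}
\end{equation}
As in \cite[Appendix B]{GLY}, the compatibility conditions of orders $2m+1$ and $2m+2$
are, respectively,
\[
(\p_y^3v_m-\p_yv_m)(0)=0,\qquad(\p_y^4v_m-\p_y^2v_m)(0)=0 .
\]
Together they say that $u_{m+1}''-u_{m+1}=O(y^2)$.

\begin{lemm}\label{compat}
Under the hypotheses of Theorem~\ref{T1}, the bounds \eqref{Wj} hold for some $a>0$.
\end{lemm}

\begin{proof}
We claim that, for $m\le k-1$, the function $v_m$ is smooth on $[0,\infty)$ and is
$O(y^2)$, so that $u_{m+1}=O(y)$. By \eqref{rec} it suffices that $F_m=O(y^2)$. For $m=0$
this is the hypothesis on $u_0$ at $y=0$. For $m\ge1$, the sum in $F_m$ is $O(y^2)$ by
induction, and $u_m''-u_m=O(y^2)$ by the conditions of orders $2m-1$ and $2m$. The same
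induction shows that $v_m$ is bounded, and that $u_{m+1}$ and each of its derivatives
decay exponentially.

Form the Taylor polynomials
\[
U=\sum_{m=0}^ku_m\frac{x^m}{m!},\qquad V=\sum_{m=0}^{k-1}v_m\frac{x^m}{m!}.
\]
For small $x$ we have $U\sim u_0$. Also $U_x+V_y=0$, and by \eqref{rec} the momentum
equation holds up to $x^k$ times a smooth function. In the von Mises variables of $U$,
the function $U^2$ therefore solves \eqref{VM} up to $t^k$ times a function that is
smooth for $\psi>0$. Its first $k$ derivatives in $t$ at $t=0$ are thus the formal ones:
\[
W_j=D^j(U^2)\big|_{x=0}=D^j(U^2-1)\big|_{x=0},\qquad D=\p_x+\frac VU\,\p_y,\qquad
1\le j\le k .
\]
The coefficient $V/U$ is smooth up to $y=0$ and vanishes there. So $D$ preserves the
class of smooth multiples of $y^2$, and $W_j=O(y^2)$. Moreover $V/U$ and its derivatives
are bounded, so the second expression shows that $W_j$ decays exponentially. Since
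$\psi\sim\min\{y^2,y\}$, we obtain \eqref{Wj}.
\end{proof}

\begin{rema}\label{example}
Take a nonzero $p_0\in C_c^\infty(0,\infty)$ with $p_0\le0$. Let $u_0=\bar u+f$, where
$f\ge0$ is given by \eqref{green} with $p=p_0$. By \eqref{rec} every $v_m$ vanishes near
the wall, so $u_0$ satisfies the hypotheses of Theorem~\ref{T1} for every $k$. Yet
$v_\infty(0)=-\int_0^\infty p_0u_0^{-2}\,dy>0$. Hence $\langle y\rangle^{l-1}v$ is
unbounded for every $l>1$.
\end{rema}

\end{document}
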